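# A short proof of the Hambly–Søjmark mean-field limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Søjmark proved that absorbed diffusions with common noise and default contagion converge to the unique solution of a nonlinear SPDE on the half-line. We give a short, self-contained proof of their three main theorems, including the heat-kernel bounds. A single energy inequality shows that the empirical measures are Cauchy in probability. It gives existence, uniqueness, convergence and the McKean–Vlasov representation together, with no tightness argument or martingale problem.

## 1. The result

### 1.1 Setting

Fix $T>0$. Let $\mathcal M$ be the set of sub-probability measures on $[0,\infty)$ with finite first moment. Define the loss $L(\mu)=1-\mu(0,\infty)$, the mean $M(\mu)=\langle\mu,x\rangle$, and
$$
d(\mu,\eta)=\sup_{\operatorname{Lip}\psi\le1,\ |\psi(0)|\le1}\langle\mu-\eta,\psi\rangle
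=|\langle\mu-\eta,1\rangle|+\int_0^\infty|(\mu-\eta)(x,\infty)|\,dx. \tag{1}
$$
This is the metric $d_0$ of [HS]. The integral is the Wasserstein-1 distance after the missing mass is put at $0$, so $(\mathcal M,d)$ is complete and separable. The metric dominates the difference of the means. It also dominates the difference of the losses if there are no atoms at $0$.

Fix $K\in W^{1,1}(\mathbb R_+)$ with $K(0)=0$, and Borel coefficients $b,\alpha,\sigma,\rho$. For a path $\mu=(\mu_t)$, the contagion process $K*L(\mu)$ has bounded derivative $K'*L(\mu)$. Put
$$
\beta^\mu_t(x)=b(t,x,\mu_t)-\alpha(t,x,\mu_t)\,(K'*L(\mu))_t,\qquad \rho^\mu_t=\rho(t,\mu_t).
$$
The *diffusion in environment $\mu$* is
$$
dX_t=\beta^\mu_t(X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad dB_t=\rho^\mu_t\,dW^0_t+\sqrt{1-(\rho^\mu_t)^2}\,dW_t. \tag{2}
$$
Its first hitting time of $0$ is denoted by $\tau$.

Let $W^0,W^1,\dots$ be independent Brownian motions. In the particle system, each $X^i$, $i\le N$, solves (2) with $W=W^i$ in the environment
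$$
\nu^N_t=\sum_{i=1}^N a^N_i\,1_{\{t<\tau_i\}}\,\delta_{X^i_t}.
$$
The weights are functions of the initial positions, sum to $1$, and satisfy $0\le a_i^N\le C/N$.

The coefficients may jump at loss levels $0<\theta_1<\dots<\theta_k=1$. Put $J(\mu,\eta)=1$ if $L(\mu)\wedge L(\eta)<\theta_j\le L(\mu)\vee L(\eta)$ for some $j$, and $J(\mu,\eta)=0$ otherwise. We assume the following, for constants $C,c>0$.

**(A1)** The functions $b,\alpha,\sigma$ are $C$-Lipschitz in $x$, and
$$|b|+|\alpha|\le C(1+|x|+M(\mu)),\qquad c\le\sigma\le C,\qquad 0\le\rho\le1-c.$$

**(A2)** For $g\in\{b,\alpha,\rho\}$ and $\mu,\eta$ without atoms at $0$,
$$|g(t,x,\mu)-g(t,x,\eta)|\le C\big(1+|x|+M(\mu)+M(\eta)\big)\big(d(\mu,\eta)+J(\mu,\eta)\big).$$

**(A3)** The $X_0^i$ are positive, i.i.d., sub-Gaussian and independent of the Brownian motions. Moreover $\nu_0^N\to\nu_0=V_0\,dx$ weakly in probability, where $(1+x)V_0\in L^2$.

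**(A4)** The function $\sigma$ is $C^1$, and $|\partial_t\sigma|\le C$.

Since $E\nu_0^N\le C\operatorname{Law}(X_0^1)$, the measure $\nu_0$ is sub-Gaussian. Between defaults, the particle system is an SDE with locally Lipschitz coefficients of linear growth, so it has a unique strong solution.

**Definition.** Take any filtered space, satisfying the usual conditions, on which $W^0$ is a Brownian motion. A *solution* is an adapted process $\mu$ of sub-probability measures on $[0,\infty)$, càdlàg in $\mathscr S'$, such that $\mu_0=\nu_0$, $E\int_0^T\langle\mu_t,x^p\rangle dt<\infty$ for all $p\geq1$, and
$$
d\langle\mu_t,\phi\rangle=\langle\mu_t,\beta_t^\mu\phi'+\tfrac12\sigma^2\phi''\rangle\,dt+\rho_t^\mu\langle\mu_t,\sigma\phi'\rangle\,dW^0_t \tag{3}
$$
for every Schwartz function $\phi$ with $\phi(0)=0$.

We use the convention $\mu_T\{0\}=0$. Such a convention is needed, also in [HS], because (3) cannot detect an atom added at $0$ at the last instant.

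### 1.2 Statement

**Theorem.** *Assume (A1)–(A3).*

**(a)** *There is a solution $\nu$ that is an adapted functional of $W^0$. Every solution is indistinguishable from it.*

**(b)** $\sup_{t\le T}d(\nu^N_t,\nu_t)\to0$ *in probability.*

**(c)** *Almost surely, $\nu$ is $d$-continuous, $L(\nu_t)$ is strictly increasing, and every $\nu_t$ has a density $V_t$. For some $C,c>0$ and all $\varepsilon\in(0,1]$,*
$$
E\sup_t\int_0^\infty(1+x)^2V_t^2\,dx\le C,\qquad \sup_tE\langle\nu_t,e^{cx^2}\rangle\le C,\qquad E\int_0^T\nu_t[0,\varepsilon]\,dt\le C\varepsilon^2.
$$

**(d)** *Let $X_0\sim\nu_0$, $W$ and $W^0$ be independent. Equation (2), with the constraint $\mu_t=P(X_t\in\cdot\,,\,t<\tau\mid W^0)$, has a unique solution, and $\mu=\nu$.*

**(e)** *Assume also (A4), and put $\omega_t(x,y)=(1\wedge\frac x{\sqrt t})(1\wedge\frac y{\sqrt t})$. For every $\delta>0$ there are $\kappa\in(0,1)$ and $C$ such that, for $t\in(0,T]$ and a.e. $x>0$,*
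$$
EV_t(x)\le C\int_0^\infty\Big(\frac{\omega_t(x,y)}{\sqrt t}+\omega_t(x,y)^\kappa e^{\delta y^2}\Big)e^{-(x-y)^2/(Ct)}\,\nu_0(dy).
$$

This contains Theorems 2.4, 2.6 and 2.7 of [HS], for the following reasons.

* **Hypotheses.** Their Assumption 2.1 implies (A1)–(A4). For (A2), use their Lipschitz bounds and $d_1\le d_0$ when $J=0$, and their growth bounds when $J=1$.
* **Uniqueness class.** The exponential tails in their Assumption 2.3 imply our moment condition, so (a) covers their class, both pathwise and in law. By (c), $\nu$ belongs to that class. In particular, their spatial concentration condition follows from the $L^2$ bound by Cauchy–Schwarz.
* **Topology.** Each seminorm of $\mathscr S'$ is bounded on differences of measures by a multiple of $d$, and $M_1$ is weaker than $J_1$. So the Polish space $(D([0,T],\mathcal M),J_1)$ maps continuously into the space $(D_{\mathscr S'},M_1)$ of [Le]. Hence (b) gives their tightness and weak convergence, jointly with $W^0$, the loss and the mean.
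* **Density bounds.** Since $\omega_t\le1\wedge(xy/t)$, part (e) gives both of their bounds.

### 1.3 Previous work and what is new

Bush et al. [B+] treated constant coefficients, using the mollification method of Kurtz and Xiong [KX]. Hambly and Ledger [HL] allowed loss-dependent coefficients. They introduced the $H^{-1}$ uniqueness estimate and the induction over loss levels. Hambly and Søjmark [HS] added contagion and measure-dependent drifts of linear growth.

The proof in [HS] first establishes heat-kernel bounds for the particles. It then proves $M_1$ tightness and identifies the limit points by a martingale problem. Uniqueness uses an $L^2$ estimate for an auxiliary whole-line SPDE, followed by an $H^{-1}$ estimate with spatial cutoffs. Several steps are imported from [HL]. To my knowledge this is the only proof of the theorem. Later work on related models [HMS, HPRS1, HPRS2] also proceeds through limit points and a separate uniqueness proof, although [HPRS1] dispenses with the auxiliary SPDE.

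We keep the $H^{-1}$ energy and the induction of [HL], but apply them directly to the empirical measures, in the spirit of [Oe, Se]. The comparison object is the conditional law of a fresh particle in a frozen environment, as in the classical fixed-point map [Sz]. The simplifications are these.

| In [HS] | Here |
|---|---|
| Boundary decay from heat-kernel bounds | One test function (Lemma 1) |
| $L^2$ energy estimate for a second SPDE | Two paths with the same noise (Lemma 2(a)) |
| Dirichlet heat mollifier, cutoffs and a tail argument | A one-sided mollifier and the weight $(1+x)^2$ (Proposition 3) |
| Tightness, Skorokhod representation, martingale problem, Yamada–Watanabe | The Cauchy property, from the same inequality (Proposition 4) |
| Six-step heat-kernel computation | One use of Chapman–Kolmogorov (Section 6) |

The conclusions are also stronger. Convergence is uniform in time and in probability. Uniqueness needs no assumption of monotonicity, boundary decay or spatial concentration. Parts (a)–(d) need no second derivatives or time regularity of the coefficients. The correction $c_{x,y}$ in the density bound of [HS] is removed.

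We use only textbook stochastic calculus [KS].

## 2. Systems and their frozen copies

A *system* is either an empirical process $\nu^N$, of size $N$, or a solution, of size $N=\infty$. Constants $C,c>0$ change from line to line. They may depend on the moments of a fixed solution under consideration, but never on $N$ or $\varepsilon$.

If $\phi(0)=0$, then $\langle\nu^N_t,\phi\rangle=\sum_i a_i^N\phi(X^i_{t\wedge\tau_i})$. By Itô's formula, every system $\mu$ therefore satisfies (3) with an added martingale $I(\phi)$, orthogonal to $W^0$, such that
$$
d\langle I(\phi)\rangle_t\le \frac CN\langle\mu_t,(\phi')^2\rangle\,dt. \tag{4}
$$
Cutting off at infinity extends the equation to smooth $\phi\ge0$ on $[0,\infty)$ with $\phi(0)=0$ and with $\phi,\phi',\phi''$ of polynomial growth.

Every system satisfies
$$
E\sup_t\langle\mu_t,x^p\rangle\le C_p\qquad(p=1,2,\dots). \tag{5}
$$
For a solution, take $\phi=x^p$ and use Doob's inequality. For particles, apply the Burkholder–Davis–Gundy and Gronwall inequalities to $\max_iE\sup_{s\le t}|X^i_s|^p$, using $M(\nu^N_t)\le \frac CN\sum_i|X^i_t|$.

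Given a system $\mu$, take the product of its space with a space $(\Omega',P')$ carrying a Brownian motion $W$ and variables $\xi,\tilde\xi\sim\nu_0$, all independent. Write $E'$ for integration over $\Omega'$ only. Let $X$ solve the Lipschitz SDE (2) with $X_0=\xi$. The *frozen copy* of $\mu$ is
$$
\bar\mu_t=P'(X_t\in\cdot\,,\ t<\tau).
$$
The usual SDE estimates give $E[\sup_t|X_t|^p\mid\xi]\le C_p(1+\xi)^p$, so $\bar\mu$ also satisfies (5). By Kolmogorov's criterion, the $\frac13$-Hölder constant $\Theta$ of $X$ has $E\Theta\le C$. The same holds for each particle $X^i$.

For bounded progressive $f$,
$$E'\!\int f\,dW=0,\qquad E'\!\int f\,dW^0=\int E'f\,dW^0,$$
as one checks on simple integrands. Apply $E'$ to Itô's formula for $\phi(X_{t\wedge\tau})$. This shows that $\bar\mu$ satisfies (3) with the coefficients $\beta^\mu,\rho^\mu$ and no added martingale.

**Lemma 1.** *For $m=\mu$ or $m=\bar\mu$, and $0<\varepsilon\le1$,*
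$$E\int_0^Tm_t[0,\varepsilon]\,dt\le C\varepsilon^2.$$
*In particular, almost surely $m_t\{0\}=0$ for a.e. $t$.*

*Proof.* Take $\phi=\varepsilon(1-e^{-x/\varepsilon})$ and put $f_t=\langle m_t,e^{-x/\varepsilon}\rangle\le1$. Since $xe^{-x/\varepsilon}\le\varepsilon$, the drift of $\langle m_t,\phi\rangle$ is at most
$$
C\varepsilon+C(1+M(\mu_t))f_t-\frac{2c}\varepsilon f_t\ \le\ C\varepsilon(1+M(\mu_t))^2-\frac c\varepsilon f_t.
$$
As $0\le\langle m_t,\phi\rangle\le\varepsilon$, taking expectations gives $E\int_0^Tf_t\,dt\le C\varepsilon^2$. Finally, $m_t[0,\varepsilon]\le ef_t$. ∎

Put $w(x)=(1+x)^2$, $(f,g)=\int_0^\infty wfg\,dx$ and $\|f\|^2=(f,f)$. Fix a smooth nondecreasing function $H$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $H_\varepsilon=H(\cdot/\varepsilon)$, and mollify a signed measure $m$ by
$$
[m](x)=\int H_\varepsilon'(y-x)\,m(dy),\qquad x\ge0.
$$
Only points $y\in[x,x+\varepsilon]$ contribute, and for these $w(x)\le w(y)$.

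**Lemma 2.** *The frozen copy of a system has the following properties.*

(a) *Almost surely every $\bar\mu_t$ has a density $\bar V_t$, and $Q=\sup_t\|\bar V_t\|$ satisfies $EQ^2\le C$.*

(b) $d(\bar\mu_s,\bar\mu_t)\le C(Q+E'\Theta)\,|t-s|^{1/9}$.

(c) *For each $h\in(0,T)$, uniformly in $N$,*
$$P\Big(\inf_{t\le T-h}\big(L(\bar\mu_{t+h})-L(\bar\mu_t)\big)<\delta\Big)\to0\quad\text{as }\delta\to0.$$

*Proof.* (a) Let $\tilde X$ solve (2) from $\tilde\xi$, with the same $W$. Since the coefficients are Lipschitz, $X_t-\tilde X_t=(\xi-\tilde\xi)\mathcal E_t$, where $\mathcal E$ is the stochastic exponential of an Itô process with bounded coefficients. So by Hölder's inequality,
$$
\Xi:=\sup_t\,(1+|X_t|)(1+|\tilde X_t|)(1+\mathcal E_t^{-2})\quad\text{satisfies}\quad E[\Xi\mid\xi,\tilde\xi]\le C(1+\xi)(1+\tilde\xi).
$$
Dropping the killing and applying Jensen's inequality in $W$ gives
$$[\bar\mu_t](x)^2\le E'\big[H_\varepsilon'(X_t-x)H'_\varepsilon(\tilde X_t-x)\big].$$
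If $|X_t-\tilde X_t|\le\varepsilon$, then $\varepsilon^2+(\xi-\tilde\xi)^2\le\varepsilon^2(1+\mathcal E_t^{-2})$. Integrating against $w$ therefore gives
$$
\|[\bar\mu_t]\|^2\le \frac C\varepsilon E'\big[(1+|X_t|)(1+|\tilde X_t|);\ |X_t-\tilde X_t|\le\varepsilon\big]\le CE'\Big[\frac{\varepsilon\,\Xi}{\varepsilon^2+(\xi-\tilde\xi)^2}\Big].
$$
The kernel $\varepsilon/(\varepsilon^2+z^2)$ has integral $\pi$. Young's convolution inequality thus yields $E\sup_t\|[\bar\mu_t]\|^2\le C\|V_0\|^2$. Let $\varepsilon\to0$ along a sequence, and use Fatou's lemma and weak compactness in $L^2$.

(b) Let $s<t$. The integral in (1) is at most $E'|X_{t\wedge\tau}-X_{s\wedge\tau}|\le(t-s)^{1/3}E'\Theta$. For any $\delta>0$, the other term in (1) is
$$
P'(s<\tau\le t)\le\bar\mu_s(0,\delta)+P'\big(\Theta(t-s)^{1/3}\ge\delta\big)\le Q\sqrt\delta+\delta^{-1}(t-s)^{1/3}E'\Theta.
$$
Take $\delta=(t-s)^{2/9}$.

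(c) Every interval of length $h$ contains a cell of the grid of mesh $h/2$. So it suffices to bound $P'(s<\tau\le t)$ from below for fixed $s<t$.

We push the particle up until time $s$ and then push it down. Let $P'_n$ be the law under which $W$ has drift $v=n1_{[0,s]}-n^2 1_{(s,t]}$. Write $\beta_r^\mu(X_r)=\beta_r^\mu(0)+\ell_rX_r$ with $|\ell_r|\le C$, and put $\Gamma_r=\exp(-\int_0^r\ell)$. Then
$$
\Gamma_rX_r=\xi+Y_r+\int_0^r\gamma_uv_u\,du,\qquad \gamma=\Gamma\sigma\sqrt{1-(\rho^\mu)^2}\in[c,C].
$$
Under $P\otimes P'_n$, the process $Y$ is $\int\Gamma\beta^\mu(0)\,du$ plus a Brownian integral with bounded integrand. The law of $\beta^\mu(0)$ is unchanged. Hence $\sup_{u\le r}|Y_u|$ has mean at most $C\sqrt r$, independently of $n$.

It follows that the event
$$
\sup_{u\le n^{-1/2}}|Y_u|<\xi,\qquad \xi+\sup_{u\le T}|Y_u|<c\sqrt n
$$
has $P\otimes P'_n$-probability tending to $1$, uniformly in $N$. On this event $X>0$ on $[0,s]$, whereas for large $n$
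$$\Gamma_tX_t\le c\sqrt n+CnT-cn^2(t-s)<0.$$
So for large $n$ we have $P'_n(s<\tau\le t)\ge\frac12$ with $P$-probability as close to $1$ as we wish. When this holds, Cauchy–Schwarz gives
$$
P'(s<\tau\le t)\ge \frac{1}{4E'(dP'_n/dP')^2}=\tfrac14\exp\Big(-\int_0^Tv_u^2\,du\Big)>0.\qquad∎
$$

## 3. The energy inequality

Let $\mu,\eta$ be systems on the same filtered space, with the same $W^0$. Let $T_R$ be the first time, capped at $T$, at which one of
$$
\langle\mu_t,(1+x)^3\rangle,\quad\langle\eta_t,(1+x)^3\rangle,\quad\langle\bar\mu_t,(1+x)^3\rangle,\quad\|\bar V_t\|
$$
exceeds $R$. Here $\bar V$ is the density of $\bar\mu$. By (5) and Lemma 2(a), $P(T_R<T)\le C/R$.

**Proposition 3.** *For each $R$ there is $\lambda\ge0$ such that, for every stopping time $S\le T_R$,*
$$
E\int_0^Se^{-\lambda t}d(\eta_t,\bar\mu_t)^2dt\le\frac14E\int_0^Se^{-\lambda t}\big(d(\eta_t,\mu_t)^2+J(\eta_t,\mu_t)\big)dt+r_N. \tag{6}
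$$
*Here $N$ is the size of $\eta$. The error $r_N$ does not depend on $S$ or on the size of $\mu$. It tends to $0$ as $N\to\infty$, and $r_\infty=0$.*

*Proof.* Constants may now depend on $R$, and we work at a.e. $t<S$. Put
$$D_t=d(\eta_t,\mu_t)+J(\eta_t,\mu_t)+\big(|K'|*d(\eta,\mu)\big)_t.$$
By (A1), (A2) and Lemma 1,
$$|\beta^\eta-\beta^\mu|\le C(1+x)D,\qquad|\rho^\eta-\rho^\mu|\le CD.$$
By Young's convolution inequality, with $C$ independent of $\lambda\geq0$,
$$
\int_0^Se^{-\lambda t}D_t^2\,dt\le C\int_0^Se^{-\lambda t}\big(d(\eta_t,\mu_t)^2+J(\eta_t,\mu_t)\big)dt. \tag{7}
$$

**The smoothed tail function.** Let $\varepsilon\le1$, $\Delta=\eta-\bar\mu$ and $m=\eta+\bar\mu$. For $x\ge0$ put
$$
U_t(x)=\langle\Delta_t,H_\varepsilon(\cdot-x)\rangle,\qquad u=[\Delta]=-U'.
$$
Then $|U|\le1\wedge C(1+x)^{-3}$, which removes all boundary terms at infinity below. The test function $H_\varepsilon(\cdot-x)$ vanishes at $0$. Subtracting the equations for $\eta$ and $\bar\mu$ gives $dU=A\,dt+\Sigma\,dW^0+dI$, where
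$$
A=-\tfrac12[\sigma^2\Delta]'+[\beta^\eta\Delta]+[(\beta^\eta-\beta^\mu)\bar\mu],\qquad
\Sigma=\rho^\eta[\sigma\Delta]+(\rho^\eta-\rho^\mu)[\sigma\bar\mu].
$$

For a Lipschitz function $g$, we have $|[g\Delta]-gu|\le\varepsilon\operatorname{Lip}(g)[m]$. Also $[m]\le C/\varepsilon$ and $\int w[m]\le\langle m,w\rangle\le C$. Hence
$$
\|[g\Delta]-gu\|\le C\sqrt\varepsilon\qquad\text{for }g=\sigma,\ \sigma^2,\ \beta^\eta. \tag{8}
$$
Since $w$ increases, $\|f(\cdot+z)\|\le\|f\|$ for $z\ge0$. In particular, $\|[\bar\mu]\|\le\|\bar V\|\le R$.

**The drift of the energy.** We estimate
$$\Lambda=2(U,A)+\|\Sigma\|^2+\int_0^\infty w\,\frac{d\langle I\rangle}{dt}\,dx$$
term by term.

1. Integration by parts, (8) and $|w'|\le2w$ give
$$
\begin{aligned}
-(U,[\sigma^2\Delta]')&=U(0)\,[\sigma^2\Delta](0)+\int_0^\infty(w'U-wu)[\sigma^2\Delta]\,dx\\
&\le C\varepsilon^{-1}m[0,\varepsilon]-\|\sigma u\|^2+C\sqrt\varepsilon\,\|u\|+C\|U\|(\|u\|+\sqrt\varepsilon).
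\end{aligned}
$$

2. Since $2Uu=-(U^2)'$ and $|(w\beta^\eta)'|\le Cw$, (8) gives
$$
\begin{aligned}
2(U,[\beta^\eta\Delta])&\le\beta^\eta(0)U(0)^2+\int_0^\infty(w\beta^\eta)'U^2dx+C\sqrt\varepsilon\,\|U\|\\
&\le C(\|U\|_\infty^2+\|U\|^2+\varepsilon).
\end{aligned}
$$

3. The difference of the drifts contributes
$$2(U,[(\beta^\eta-\beta^\mu)\bar\mu])\le CD\|U\|_\infty\langle\bar\mu,(1+x)^3\rangle\le C(D^2+\|U\|_\infty^2).$$

4. By (8) and $\|[\bar\mu]\|\le R$,
$$\|\Sigma\|\le\rho^\eta\|\sigma u\|+C\sqrt\varepsilon+CD.$$

5. By (4), the last term of $\Lambda$ is at most $C\langle\eta,w\rangle/(N\varepsilon)\le C/(N\varepsilon)$.

Put $e_t=\varepsilon+\varepsilon^{-1}m_t[0,\varepsilon]+(N\varepsilon)^{-1}$. Since $\rho^\eta$ stays away from $1$ and $\sigma$ stays away from $0$, summing and using Young's inequality yields
$$
\Lambda\le-c\|u\|^2+C\big(\|U\|_\infty^2+\|U\|^2+D^2+e_t\big). \tag{9}
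$$

**Control of the distance.** We have
$$|\langle\Delta,1\rangle-U(0)|\le m[0,\varepsilon],\qquad|\Delta(x,\infty)-U(x)|\le m[x,x+\varepsilon].$$
Also $\int|U|\le\|U\|$, because $\int_0^\infty w^{-1}=1$. So (1) gives
$$
d(\eta,\bar\mu)\le\|U\|_\infty+\|U\|+m[0,\varepsilon]+2\varepsilon.
$$
Since $\|U\|_\infty^2\le2\|U\|\,\|u\|$, the negative term in (9) absorbs any multiple of $\|U\|_\infty^2$, at the cost of a multiple of $\|U\|^2$. Thus for every $n$ there is $\lambda$ such that
$$
\Lambda+n\,d(\eta,\bar\mu)^2\le\lambda\|U\|^2+CD^2+C_ne_t,
$$
where the coefficient of $D^2$ *does not depend on $n$*.

**Conclusion.** For fixed $x$, apply Itô's formula to $e^{-\lambda t}U_t(x)^2$ on $[0,S]$ and take expectations. The stochastic integrands are bounded. Discard the nonnegative terminal value and integrate against $w(x)\,dx$. Fubini's theorem applies because $S\le T_R$. By Lemma 1,
$$
nE\int_0^Se^{-\lambda t}d(\eta_t,\bar\mu_t)^2dt\le E\|U_0\|^2+CE\int_0^Se^{-\lambda t}D_t^2\,dt+C_n\Big(\varepsilon+\frac1{N\varepsilon}\Big).
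$$
Use (7), and fix $n$ large enough to obtain the factor $\frac14$.

If $N=\infty$, then $U_0=0$ and we let $\varepsilon\to0$. Otherwise take $\varepsilon=N^{-1/2}$. The function $U_0$ is an average of left translates of $F_N(x)=(\nu^N_0-\nu_0)(x,\infty)$, so $\|U_0\|\le\|F_N\|$. By (A3), $EF_N(x)^2\to0$ and $EF_N(x)^2\le C(1+x)^{-4}$. Dominated convergence gives $E\|F_N\|^2\to0$. ∎

## 4. The Cauchy property

In this section all limits are in probability.

**Proposition 4.** *Every solution equals its frozen copy, and*
$$
\sup_{t\le T}d(\nu^N_t,\bar\nu^N_t)\to0. \tag{10}
$$
*Moreover, let $(\mu^n)$ and $(\eta^n)$ be sequences of systems on one filtered space. Suppose each is either a fixed solution or a sequence of empirical processes with sizes tending to infinity. Then*
$$\sup_{t\le T}d(\mu^n_t,\eta^n_t)\to0.$$

*Proof.* Call a sequence of random functions *equi-Hölder* if their $\frac19$-Hölder constants are bounded in probability. Such functions are uniformly close to their averages over short adjacent intervals. For them, convergence to $0$ in $L^1(dt)$ therefore implies uniform convergence.

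**Step 1: a system is close to its frozen copy.** Take $\eta=\mu$ and $S=T_R$ in (6). The integral on the right vanishes, and $R$ is arbitrary.

For a solution we obtain $\mu_t=\bar\mu_t$ for a.e. $t$, and hence for all $t<T$ by right-continuity. Equality at $T$ follows from the continuity of $\langle\mu_t,\phi\rangle$ in (3) and the convention $\mu_T\{0\}=0$.

For particles, run the system until $T+1$, freezing the time argument of the coefficients at $T$. We obtain $\int_0^{T+1}d(\nu^N_t,\bar\nu^N_t)\,dt\to0$. Now treat the two terms in (1) separately, as in the decomposition of [Le].

The integral term is equi-Hölder. Indeed, its increment between $s$ and $t$ is at most
$$\sum_i a_i^N|X^i_{t\wedge\tau_i}-X^i_{s\wedge\tau_i}|+d(\bar\nu^N_s,\bar\nu^N_t).$$

For the other term, extend both losses by $0$ to negative times. By monotonicity, $L(\nu^N_t)$ lies between its averages over $[t-h,t]$ and $[t,t+h]$. These averages differ from those of the equi-Hölder function $L(\bar\nu^N)$ by at most $h^{-1}\int_0^{T+1}d(\nu^N_s,\bar\nu^N_s)\,ds$. Letting $N\to\infty$ and then $h\to0$ proves (10).

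**Step 2: stability.** Drop the index $n$, and write $J_t=J(\eta_t,\mu_t)$. We claim that, for stopping times $S=S^n\le T$,
$$
\int_0^SJ_t\,dt\to0\quad\Longrightarrow\quad\sup_{t\le S}d(\mu_t,\eta_t)\to0. \tag{11}
$$
Use $d(\eta,\mu)^2\le2d(\eta,\bar\mu)^2+2d(\mu,\bar\mu)^2$, and apply (6) to both terms. After absorbing half of the left side,
$$
E\int_0^{S\wedge T_R}e^{-\lambda t}d(\eta_t,\mu_t)^2dt\le E\int_0^SJ_t\,dt+o(1)\to0.
$$
As $R$ is arbitrary, Step 1 gives $\int_0^Sd(\bar\eta_t,\bar\mu_t)\,dt\to0$. This integrand is equi-Hölder and vanishes at time $0$. Extend it by $0$ to negative times and average over $[t-h,t]$. This shows that it tends to $0$ uniformly on $[0,S]$. Step 1 now gives (11).

If the coefficients have no jumps, $J$ can be omitted and the proof ends here.

**Step 3: crossing the loss levels.** Both losses are nondecreasing and right-continuous. For a solution this follows from Step 1. Let $S_j$ be the first time, capped at $T$, at which one of them is at least $\theta_j$. Put $S_{k+1}=T$.

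We prove by induction that $\int_0^{S_j}J_t\,dt\to0$. This holds for $j=1$, because $J=0$ before $S_1$.

Suppose it holds for some $j\le k$, and fix $h\in(0,T)$. On $\{S_j+h\le T\}$, one loss is at least $\theta_j$ at time $S_j$. By (11) and Step 1, both frozen losses are then at least $\theta_j-o(1)$. By Lemma 2(c), they increase over $[S_j,S_j+h]$ by an amount bounded away from $0$ in probability.

Using Step 1 again, outside an event of vanishing probability both original losses exceed $\theta_j$ on $[S_j+h,T]$. Then $J=0$ on $[S_j+h,S_{j+1})$, and so
$$\int_0^{S_{j+1}}J_t\,dt\le\int_0^{S_j}J_t\,dt+h.$$
Since $h$ is arbitrary, the induction is complete. Apply (11) with $S=T$. ∎

## 5. Proof of parts (a)–(d)

**Existence and convergence.** By Proposition 4, $(\nu^N)$ is Cauchy in probability for the metric $\sup_td$. Let $\nu$ be its limit, which is adapted. By (10), it is also the limit of $\bar\nu^N$. Pass to a subsequence along which both converge almost surely.

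The process $\nu$ is continuous. By Fatou's lemma it satisfies (5) and
$$\sup_t\nu_t[0,\varepsilon)\le\sqrt\varepsilon\,\liminf_N Q_N,\qquad \liminf_NQ_N<\infty,$$
where $Q_N$ is given by Lemma 2(a). So $\nu$ never has an atom at $0$, and the losses converge uniformly. By Lemma 2(c), $L(\nu)$ is strictly increasing.

Consequently $J(\nu^N_t,\nu_t)\to0$ for all but finitely many $t$. For these $t$, (A1) and (A2) give
$$
\rho_t^{\nu^N}\to\rho_t^\nu,\qquad\sup_{x\ge0}\frac{|\beta_t^{\nu^N}(x)-\beta_t^\nu(x)|}{1+x}\to0.
$$
For Schwartz $\phi$, the functions $\beta_t^\nu\phi'$, $\sigma^2\phi''$ and $\sigma\phi'$ are Lipschitz. Hence both integrands in (3) converge. The drift is bounded by $C_\phi(1+\sup_{N,t}M(\nu^N_t))$, which is finite along the subsequence. The noise integrand is bounded by $C_\phi$.

By dominated convergence and Itô's isometry, both integrals converge in probability. The added martingale vanishes by (4). Thus $\nu$ is a solution, and (b) holds.

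**Uniqueness.** Let $\mu$ be any solution. Enlarge its space by an independent family $(X_0^i,W^i)_{i\ge1}$, and build the particle systems there. Proposition 4 gives $\nu^N\to\mu$. Integrating out the new variables gives, for Schwartz $\phi$,
$$
\langle\mu_t,\phi\rangle=\lim_NE\big[\langle\nu^N_t,\phi\rangle\mid W^0\big]\quad\text{in }L^1.
$$
Each term on the right is a functional of $W^0|_{[0,t]}$ that does not depend on $\mu$. Since solutions are continuous, this proves (a).

**Regularity and representation.** Since $\nu=\bar\nu$, Lemmas 1 and 2 give all of (c) except the Gaussian moment. The same identity, in the filtration of $W^0$, shows that the diffusion in environment $\nu$ solves the problem in (d).

Conversely, let $(X,\mu)$ solve that problem, and put $Y^*=\sup_t|\int_0^t\sigma(s,X_s)\,dB_s|$. Since $\sigma$ is bounded, $Y^*$ is sub-Gaussian, uniformly given $X_0$. We use Gronwall's lemma pathwise, as in [HPRS2], to get
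$$
\sup_{s\le t}|X_s|\le C\Big(X_0+Y^*+\int_0^t|\beta_s^\mu(0)|\,ds\Big).
$$
Now $M(\mu_t)\le E[|X_t|\mid W^0]$ and $|\beta_t^\mu(0)|\le C(1+M(\mu_t))$. A second use of Gronwall's lemma yields
$$
M^*:=\sup_tM(\mu_t)\le CE[1+X_0+Y^*\mid W^0],\qquad \sup_t|X_t|\le C(1+X_0+Y^*+M^*). \tag{12}
$$
By Jensen's inequality $M^*$ is sub-Gaussian, and hence so is $\sup_t|X_t|$. This completes (c).

It also shows that $\mu$ has the moments required of a solution. By Itô's formula, as in Section 2, $\mu$ satisfies (3). So $\mu=\nu$ by (a), and $X$ is the unique solution of the Lipschitz SDE (2). This proves (d). ∎

## 6. Proof of part (e)

As in [HS], we use the Lamperti transform, Duhamel's formula and Girsanov's theorem. The simplification is in the kernel estimate. Constants in exponents below do not depend on the parameter $q$.

Let $X$ be the diffusion in environment $\nu$, and condition on $X_0=y$. Put
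$$\Upsilon_t(x)=\int_0^x\frac{dr}{\sigma(t,r)},\qquad Z_t=\Upsilon_t(X_t),\qquad z_0=\Upsilon_0(y).$$
Then $Z$ hits $0$ at time $\tau$, and $dZ=\hat\beta\,dt+dB$ with $\hat\beta=\beta^\nu/\sigma-\frac12\partial_x\sigma+\partial_t\Upsilon$. By (A4) and (12),
$$
\beta^*:=\sup_t|\hat\beta_t|\le C(1+y+Y^*+M^*),
$$
where $Y^*+M^*$ is sub-Gaussian uniformly in $y$.

**Duhamel's formula.** Let $g_r$ be the $N(0,r)$ density, and let $G_r(\zeta,z)=g_r(\zeta-z)-g_r(\zeta+z)$. For $0\le f\in C_c^\infty(0,\infty)$, apply Itô's formula to $s\mapsto\int G_{t-s}(Z_{s\wedge\tau},z)f(z)\,dz$. This shows that the law of $Z_t$ on $\{t<\tau\}$ is dominated by $p(z)\,dz$, where
$$
p(z)=G_t(z_0,z)+\int_0^tE\big[\beta^*\,|\partial_\zeta G_{t-s}(Z_s,z)|;\ s<\tau\big]ds. \tag{13}
$$

**Removing the drift.** Let $\mathcal G_s=\exp(-\int_0^s\hat\beta\,dB-\frac12\int_0^s\hat\beta^2dr)$. As $\beta^*$ is sub-Gaussian, Novikov's condition holds on each interval of a fine partition. Hence $\mathcal G$ is a martingale [KS, Corollary 3.5.14], and $Z$ is a Brownian motion under $\mathcal G_T\,dP$.

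Take $q\ge4$ large and put $\gamma=2/q$. Then
$$
\mathcal G_s^{-\gamma}=\exp\Big(\gamma\int_0^s\hat\beta\,dB-\gamma^2\int_0^s\hat\beta^2dr\Big)\exp\Big(\big(\gamma^2+\tfrac\gamma2\big)\int_0^s\hat\beta^2dr\Big).
$$
The square of the first factor has mean at most $1$. Therefore
$$E\mathcal G_s^{-\gamma}\le\big(Ee^{2\gamma T(\beta^*)^2}\big)^{1/2}\le Ce^{Cy^2/q}.$$
For $f\ge0$, Hölder's inequality with exponents $4,2,q$ gives
$$
\begin{aligned}
E[\beta^*f(Z_s);s<\tau]&\le\|\beta^*\|_{L^4}\,\|\mathcal G_s^{-1/q}\|_{L^2}\,E[\mathcal G_sf(Z_s)^q;s<\tau]^{1/q}\\
&\le C_qe^{Cy^2/q}\Big(\int_0^\infty G_s(\zeta,z_0)f(\zeta)^q\,d\zeta\Big)^{1/q}.
\end{aligned} \tag{14}
$$

**The kernel estimate.** For $j=0,1$ and $\zeta,z\ge0$,
$$
|\partial_\zeta^jG_r(\zeta,z)|\le Cr^{-j/2}\Big(1\wedge\frac z{\sqrt r}\Big)g_{2r}(\zeta-z). \tag{15}
$$
To check this, scale to $r=1$ and use $|g_1^{(i)}|\le Cg_2$ for $i\le2$. If $z\ge1$, bound the two terms of $G$ separately. If $z<1$, use the mean value theorem and $\sup_{[\zeta-z,\zeta+z]}g_2\le Cg_2(\zeta-z)$.

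Write $r=t-s$ and $\omega=\omega_t(z,z_0)$. The product of the two boundary factors satisfies
$$
\Big(1\wedge\frac z{\sqrt r}\Big)\Big(1\wedge\frac{z_0}{\sqrt s}\Big)\le1\wedge\frac{t\omega}{\sqrt{rs}}\le\frac{(t\omega)^{1/2}}{(rs)^{1/4}}.
$$
In the next integral, bound $q-1$ of the factors $|\partial_\zeta G_r|$ by $C/r$. Apply (15) to the remaining one and to $G_s$. Since $g_{2s}*g_{2r}=g_{2t}$,
$$
\int_0^\infty G_s(\zeta,z_0)|\partial_\zeta G_r(\zeta,z)|^qd\zeta\le C_q\,r^{-q}(r/s)^{1/4}\,\omega^{1/2}e^{-(z-z_0)^2/(4t)}. \tag{16}
$$
The beta integral $\int_0^tr^{-1}(r/s)^{1/(4q)}ds$ is finite and independent of $t$.

For the first term in (13), we have
$$G_t(z_0,z)=g_t(z-z_0)(1-e^{-2zz_0/t}),\qquad 1\wedge\frac{zz_0}t\le\omega\Big(1+\frac{|z-z_0|}{\sqrt t}\Big).$$
Combining these facts with (13), (14) and (16), and putting $\kappa=1/(2q)$, we obtain
$$
p(z)\le C_q\big(t^{-1/2}\omega+\omega^\kappa e^{Cy^2/q}\big)e^{-(z-z_0)^2/(4qt)}. \tag{17}
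$$

**Returning to $X$.** Put $z=\Upsilon_t(x)$. The Jacobian is bounded, and $\omega\le C\omega_t(x,y)$. Since $|\Upsilon_t(y)-\Upsilon_0(y)|\le Cty$, we have $(z-z_0)^2\ge c(x-y)^2-Ct^2y^2$. By convexity of the exponential,
$$
e^{-(z-z_0)^2/(4qt)}\le e^{-c(x-y)^2/(qt)}e^{Cty^2/q}\le e^{-c(x-y)^2/(qt)}\Big(1+\frac tTe^{CTy^2/q}\Big).
$$
Insert this in (17) and use $\sqrt t\,\omega\le\sqrt T\,\omega^\kappa$. The density of $X_t$ on $\{t<\tau\}$, given $X_0=y$, is then at most
$$
C_q\big(t^{-1/2}\omega_t(x,y)+\omega_t(x,y)^\kappa e^{Cy^2/q}\big)e^{-c(x-y)^2/(qt)}.
$$
Choose $q$ with $C/q\le\delta$ and integrate against $\nu_0(dy)$. By (d), the resulting density is $EV_t$. This proves (e). ∎
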